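\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Solvability criteria for nonlocal Neumann problems]{Solvability criteria for nonlocal Neumann problems with general L\'evy measures}
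\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the symmetric L\'evy measures for which the nonlocal Neumann problem is well posed in every bounded open set: the symbol must stay away from zero at infinity, and the points reached from the origin in at most two jumps must be dense. Neither a density nor boundary regularity is assumed. We also give necessary and sufficient conditions for the class of connected sets and for a single set. With no assumption on the support, we find the least power growth of the symbol that guarantees well-posedness in dimension $d\ge2$. It is $|\xi|$ for Lipschitz domains and $|\xi|^{2/3}$ for smooth domains.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main results}

Let $\Omega\subset\R^d$ be a nonempty open set of finite measure. This article asks when the nonlocal Neumann problem
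\begin{equation}\label{N}\tag{$N$}
Lu=f\ \text{ in }\Omega,\qquad \mathcal{N}u=g\ \text{ on }\R^d\setminus\Omega
\end{equation}
can be solved for all compatible data. The operators are formally given by
\begin{alignat*}{2}
Lu(x)&=\operatorname{p.v.}\int_{\R^d}\big(u(x)-u(x+h)\big)a(x,x+h)\,\nu(\rd h)\qquad&&(x\in\Omega),\\
\mathcal{N}u(y)&=\int_{\Omega-y}\big(u(y)-u(y+h)\big)a(y,y+h)\,\nu(\rd h)&&(y\in\Omega^c).
\end{alignat*}
The coefficient $a$ is a symmetric Borel function with $\Lambda^{-1}\le a\le\Lambda$, and $\nu$ is any Borel measure on $\R^d$ with
\begin{equation}\label{L}\tag{L}
\nu(\{0\})=0,\qquad \nu(A)=\nu(-A)\ \text{ for all }A,\qquad \int(1\wedge|h|^2)\,\nu(\rd h)<\infty .
\end{equation}

Foghem and Kassmann \cite[Theorems 4.9 and 4.11]{FK24} prove well-posedness when $\Omega$ is bounded, $\nu$ has a density with full support, and the pair $(\nu,\Omega)$ lies in one of four classes. These classes ask for a unimodal density, or for a nonintegrable density together with a condition on $\Omega$ that yields a compact embedding. We replace these hypotheses by conditions that are necessary and sufficient, and we allow singular measures.

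To state the results, put $\Delta_hu(x)=u(x+h)-u(x)$ and
\[
\Gamma u(x)=\int(\Delta_hu(x))^2\,\nu(\rd h),\qquad |u|_\Omega^2=\int_\Omega\Gamma u\dd x,\qquad \|u\|_V^2=\|u\|^2_{L^2(\Omega)}+|u|_\Omega^2 .
\]
The energy space $V=V_\nu(\Omega|\R^d)$ consists of the Borel functions $u:\R^d\to\R$ with $\|u\|_V<\infty$, modulo those with $\|u\|_V=0$. It carries the form
\[
\cE(u,v)=\frac12\iint_{\{x\in\Omega\text{ or }x+h\in\Omega\}}\Delta_hu(x)\,\Delta_hv(x)\,a(x,x+h)\,\nu(\rd h)\dd x .
\]
Following \cite{FK24}, a weak solution for $\ell\in V'$ is a function $u\in V$ with
\begin{equation}\label{V}\tag{$V$}
\cE(u,v)=\ell(v)\qquad\text{for all }v\in V.
\end{equation}
The data $f,g$ correspond to $\ell(v)=\int_\Omega fv+\int_{\Omega^c}gv$, see Lemma~\ref{lem:space}. We call \eqref{N} \emph{well posed in $\Omega$} if for every $\ell\in V'$ with $\ell(1)=0$ there is exactly one weak solution with $\int_\Omega u=0$, and $\|u\|_V\le C\|\ell\|_{V'}$.

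Two objects decide the matter. The first is the symbol $\psi(\xi)=\int(1-\cos\xi\cdot h)\,\nu(\rd h)$, through the condition
\begin{equation}\label{Cr}\tag{Cr}
\kappa:=\liminf_{|\xi|\to\infty}\psi(\xi)>0 .
\end{equation}
This is Cram\'er's condition for the law with characteristic function $e^{-\psi}$. The second is the set of displacements produced by at most two jumps,
\[
Z=S+S,\qquad\text{where } S=\{0\}\cup\supp\nu .
\]
A \emph{domain} is a nonempty connected open set.

\begin{theorem}\label{thm:main}
Let $\nu$ satisfy \eqref{L}.
\begin{enumerate}[(i)]
\item Problem \eqref{N} is well posed in at least one open set of finite measure if and only if \eqref{Cr} holds. In that case it is well posed in all sufficiently large balls.
\item Problem \eqref{N} is well posed in every bounded open set if and only if \eqref{Cr} holds and $Z$ is dense in $\R^d$. The constant $C$ then depends only on $\nu$, $\Lambda$, a lower bound for the inradius and an upper bound for the diameter of $\Omega$.
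\item Problem \eqref{N} is well posed in every bounded domain if and only if \eqref{Cr} holds and $Z$ meets every bounded domain whose closure contains $0$.
\end{enumerate}
\end{theorem}

For measures with full support there is thus a dichotomy: \eqref{N} is well posed in every bounded open set or in none. Both cases occur. Every nonzero density satisfies \eqref{Cr}, so (ii) contains the existence theorem of \cite{FK24}.

Theorem~\ref{thm:main} rests on a criterion for a single pair $(\nu,\Omega)$. We call $\Omega$ \emph{$Z$-connected} if it is not the union of two nonempty open sets $\Omega_1,\Omega_2$ with $(\Omega_1+Z)\cap\Omega_2=\emptyset$. Domains are $Z$-connected because $0\in Z$. For Borel sets $A,O\subset\Omega$ let
\[
\capa(A,O)=\inf\big\{|u|_\Omega^2:\ u\in V,\ u=1\text{ a.e. on }A,\ u=0\text{ a.e. on }O\big\},\qquad\inf\emptyset=\infty .
\]

\begin{theorem}\label{thm:pair}
Let $\nu$ satisfy \eqref{L}, let $\Omega$ be open with finite measure, and fix a nonempty open set $O\Subset\Omega$. Then \eqref{N} is well posed in $\Omega$ if and only if
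\begin{enumerate}[(a)]
\item condition \eqref{Cr} holds,
\item $\Omega$ is $Z$-connected, and
\item there are a compact set $K\subset\Omega+Z$ and $C>0$ such that $|A|\le C\capa(A,O)$ for all Borel sets $A\subset\Omega\setminus K$.
\end{enumerate}
If $\Omega$ is bounded and $\partial\Omega\subset\Omega+Z$, then (c) holds automatically.
\end{theorem}

For bounded $\Omega$, the capacity condition only concerns a neighbourhood of those boundary points from which $\Omega$ cannot be entered in two jumps. It is not explicit, and one might hope that it always holds when $\Omega$ is smooth. This is false even for a ball. The next theorem gives the exact balance between the regularity of the boundary and the growth of the symbol. We write $\cC^\gamma$ for $C^{0,\gamma}$ if $0<\gamma\le1$ and for $C^{1,\gamma-1}$ if $1<\gamma\le2$. A domain is of class $\cC^\gamma$ if, near each boundary point and after a rotation, it is the epigraph of a $\cC^\gamma$ function. We write $x=(x',x_d)\in\R^{d-1}\times\R$.

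\begin{theorem}\label{thm:growth}
Let $d\ge2$ and $0<\gamma\le2$.
\begin{enumerate}[(i)]
\item If $\psi(\xi)\ge c|\xi|^{2/(1+\gamma)}$ for some $c>0$ and all large $|\xi|$, then \eqref{N} is well posed in every bounded domain of class $\cC^\gamma$.
\item For every $0<\beta<2/(1+\gamma)$ there is a measure $\nu$ satisfying \eqref{L} and $\psi(\xi)\ge c|\xi|^\beta$ for large $|\xi|$ such that \eqref{N} is not well posed in the bounded $\cC^\gamma$ domain
\[
\Omega_\gamma=\{x\in\R^d:\ |x'|^\gamma<x_d(1-x_d)\}.
\]
\end{enumerate}
\end{theorem}

The critical exponent is therefore $1$ for Lipschitz domains and $2/3$ for $C^{1,1}$ domains. Since $\Omega_2$ is a ball, further smoothness does not lower it. For stable operators our arguments give the following.

\begin{theorem}\label{thm:stable}
Let $0<\alpha<2$ and $\nu(A)=\int_{\mathbb{S}^{d-1}}\int_0^\infty\one_A(r\vartheta)r^{-1-\alpha}\dd r\,\sigma(\rd\vartheta)$, where $\sigma$ is finite, symmetric and not concentrated on a hyperplane. If $d\le2$, then \eqref{N} is well posed in every bounded open set. If $d\ge3$, it is well posed in every bounded $C^{0,\gamma}$ domain with $1-\alpha/2\le\gamma\le1$. For $d\ge3$, $L=\sum_i(-\partial_i^2)^{\alpha/2}$ and each $\gamma<1-\alpha/2$, there is a bounded $C^{0,\gamma}$ domain in which it is not well posed.
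\end{theorem}

The proofs use no compact embedding, and such an embedding may indeed fail, see Remark~\ref{rem:noncompact}. The main observation is that a jump out of $\Omega$, followed by an almost opposite jump, acts as a short jump inside $\Omega$. Condition \eqref{Cr} passes to these short jumps with a constant that is independent of their length (Lemma~\ref{lem:local}). Cut-off errors can then be made as small as we wish.

\subsection{Related literature}

The operator $\mathcal N$ was introduced for the fractional Laplacian in \cite{DROV17}. Besides \cite{FK24}, sufficient conditions for the Poincar\'e inequality, and hence for well-posedness, are given for kernels with a density in \cite{FVV22} and \cite{Fog25}. The latter work treats all exponents $1<p<\infty$, whereas we only consider $p=2$. Exterior data for the fractional Laplacian on Lipschitz domains are studied in \cite{GH24,MY26}.

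The closest work on singular measures is that of Frerick, Huschens and Vu \cite{FHV26}. They develop the weak formulation for general symmetric transition kernels and prove well-posedness provided a Poincar\'e inequality holds. Our theorems decide when it holds for L\'evy measures. The Dirichlet problem behaves differently: by \cite{Rut18} it is well posed in bounded open sets for every nonzero symmetric L\'evy measure. For stable and similar measures, energies on balls are compared with fractional Sobolev seminorms in \cite{DK20}. The exponent in Theorem~\ref{thm:stable} corresponds to the weighted Poincar\'e inequality of Boas and Straube \cite{BS88} on H\"older domains.

We use three known ideas. Two jumps through the complement are combined into one interior jump in \cite{DROV17,Aba20}. Taking differences of frequencies, as in Lemma~\ref{lem:local}, is a classical device in the harmonic analysis of measures, see \cite{HMP86}. The truncation argument that leads from capacities to a Poincar\'e inequality is due to Maz'ya \cite{Maz11}.

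\medskip

Section~\ref{sec:spaces} treats the energy space and the localization of $\nu$. Section~\ref{sec:poincare} contains the Poincar\'e inequality and the proof of Theorem~\ref{thm:pair}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:existence}, and Theorems~\ref{thm:growth} and~\ref{thm:stable} in Section~\ref{sec:boundary}.

\section{Energy spaces and localized L\'evy measures}\label{sec:spaces}

We first reduce well-posedness to a Poincar\'e inequality. We then replace $\nu$ by measures of arbitrarily short range. We write $B_r=B_r(0)$, $(u)_A$ for the mean of $u$ over $A$, $\|\sigma\|$ for the total mass of a measure $\sigma$, and $\check\sigma(A)=\sigma(-A)$. The finite symmetric measure
\[
\mu=\delta_0+(1\wedge|h|^2)\,\nu
\]
has support $S$, so $Z\subset\supp(\mu*\mu)$. By \eqref{L}, $\Gamma u$ is bounded if $u$ is bounded and Lipschitz.

\subsection{The energy space}

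The measure $\nu(\rd h)\dd x$ is invariant under $(x,h)\mapsto(x+h,-h)$. Hence
\begin{equation}\label{eq:comp}
(2\Lambda)^{-1}|u|_\Omega^2\le\cE(u,u)\le\Lambda|u|_\Omega^2 .
\end{equation}
The next two lemmas are standard, compare \cite{FK24,FHV26}.

\begin{lemma}\label{lem:space}
The space $V$ is a Hilbert space. Let $\omega\le\nu$ be a finite measure and $w=\omega*\one_\Omega$. If $f\in L^2(\Omega)$ and $g\in L^2(\Omega^c,w^{-1})$, with $g=0$ where $w=0$, then $\ell(v)=\int_\Omega fv+\int_{\Omega^c}gv$ satisfies
\[
\|\ell\|_{V'}\le\|f\|_{L^2(\Omega)}+(2+2\|\omega\|)^{1/2}\|g\|_{L^2(\Omega^c,w^{-1})}.
\]
\end{lemma}

If $\nu$ has density $k$, the choice $\omega=(1\wedge k)\dd h$ covers the data of \cite[Theorem 4.11]{FK24}.

\begin{proof}
The bound for $\ell$ follows from
\[
\int u^2w=\int_\Omega\int u(x+h)^2\,\omega(\rd h)\dd x\le2|u|_\Omega^2+2\|\omega\|\int_\Omega u^2 .
\]
The same estimate shows that a Cauchy sequence $(u_n)$ in $V$ has a limit $u$ in $L^2(\R^d,\mu*\one_\Omega)$. Since $\nu\ll\mu$, along a subsequence $u_n(x)\to u(x)$ and $u_n(x+h)\to u(x+h)$ for $\rd x\otimes\nu$-almost all $(x,h)\in\Omega\times\R^d$. Fatou's lemma gives $\|u_n-u\|_V\to0$.
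\end{proof}

\begin{lemma}\label{lem:equiv}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item Problem \eqref{N} is well posed in $\Omega$.
\item For $g=0$ and every $f\in L^2(\Omega)$ with $\int_\Omega f=0$ there is a weak solution.
\item There is a constant $C_P$ such that
\begin{equation}\label{P}\tag{P}
\int_\Omega|u-(u)_\Omega|^2\le C_P|u|_\Omega^2\qquad\text{for all }u\in V.
\end{equation}
\end{enumerate}
In that case one may take $C=2\Lambda(1+C_P)$ in (i), and for every nonempty open $O\subset\Omega$
\begin{equation}\label{eq:fried}
\int_\Omega u^2\le C_P\Big(1+\frac{|\Omega|}{|O|}\Big)|u|_\Omega^2\qquad\text{for all }u\in V\text{ with }u=0\text{ a.e. on }O .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:comp} and the Riesz theorem on $\{u\in V:(u)_\Omega=0\}$, (iii) implies (i) with the stated constant. Clearly (i) implies (ii). Assume (ii), let $f\in L^2(\Omega)$, and let $u_f$ be a solution for $f-(f)_\Omega$. Then
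\[
\Big|\int_\Omega f\,(v-(v)_\Omega)\Big|=|\cE(u_f,v)|\le\Lambda|u_f|_\Omega|v|_\Omega\qquad(v\in V).
\]
So $\{v-(v)_\Omega:|v|_\Omega\le1\}$ is weakly bounded, hence bounded, in $L^2(\Omega)$. This is (iii). Finally, if $u=0$ on $O$, then $|O|(u)_\Omega^2\le\int_\Omega|u-(u)_\Omega|^2$, which gives \eqref{eq:fried}.
\end{proof}

\subsection{Two jumps and localization}

For a measure $\sigma$ on $\R^d$ define the regional energy
\[
\cR_\sigma(u)=\int\int_{\Omega\cap(\Omega-z)}(\Delta_zu(x))^2\dd x\,\sigma(\rd z).
\]
If $z=h-\tilde h$, then $\Delta_zu(x)=\Delta_hu(x)-\Delta_{\tilde h}u(x+z)$. Squaring and integrating, we obtain for finite $\sigma$
\begin{equation}\label{eq:two}
\cR_{\sigma*\check\sigma}(u)\le4\|\sigma\|\int\int_\Omega(\Delta_hu)^2\dd x\,\sigma(\rd h).
\quad\text{In particular,}\quad\cR_{\mu*\mu}(u)\le4\|\mu\|\,|u|_\Omega^2 .
\end{equation}

\begin{lemma}[Localization]\label{lem:local}
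For every $r>0$ there is a measure $\nu_r$, concentrated on $Z\cap\overline{B_r}$, with the following properties.
\begin{enumerate}[(i)]
\item $\cR_{\nu_r}(u)\le4|u|_\Omega^2$ for all $u\in V$.
\item $\int|z|^2\,\nu_r(\rd z)\to0$ as $r\to0$.
\item The symbol $\psi_r(\xi)=\int(1-\cos\xi\cdot z)\,\nu_r(\rd z)$ satisfies $\liminf_{|\xi|\to\infty}\psi_r(\xi)\ge\kappa/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\{|h|>r\}$ into countably many Borel sets $Q_j$ of diameter at most $r$, and discard those of $\nu$-measure zero. With $\sigma_j=\nu|_{Q_j}$ put
\[
\nu_r=\nu|_{\overline{B_r}}+\sum_j\frac{\sigma_j*\check\sigma_j}{\|\sigma_j\|}.
\]
This measure is concentrated on $Z\cap\overline{B_r}$, and (i) follows from \eqref{eq:two}. Its second moment is at most $\int(r^2\wedge|h|^2)\,\nu(\rd h)$, which gives (ii).

Let $e_\xi(h)=e^{i\xi\cdot h}$ and let $c_j(\xi)$ be the mean of $e_\xi$ with respect to $\sigma_j$. Define $c_\xi=1$ on $\overline{B_r}$ and $c_\xi=c_j(\xi)$ on $Q_j$. We have
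\[
\int|e_\xi-c_j(\xi)|^2\dd\sigma_j=\|\sigma_j\|\big(1-|c_j(\xi)|^2\big)=\int(1-\cos\xi\cdot z)\,\frac{\sigma_j*\check\sigma_j}{\|\sigma_j\|}(\rd z),
\]
and therefore $\|e_\xi-c_\xi\|^2_{L^2(\nu)}\le2\psi_r(\xi)$.

Suppose $|\xi_n|\to\infty$ and $\psi_r(\xi_n)\to l<\infty$. After passing to a subsequence, $|\xi_{n+1}|\ge2|\xi_n|$ and $c_j(\xi_n)$ converges for every $j$. Since $\nu(\{|h|>r\})<\infty$, dominated convergence gives $\|c_{\xi_{n+1}}-c_{\xi_n}\|_{L^2(\nu)}\to0$. Thus
\[
\sqrt{2\psi(\xi_{n+1}-\xi_n)}=\|e_{\xi_{n+1}}-e_{\xi_n}\|_{L^2(\nu)}\le2\sqrt{2l}+o(1).
\]
As $|\xi_{n+1}-\xi_n|\to\infty$, we conclude that $\kappa\le4l$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Assume \eqref{Cr}. Then $Z\cap B_r$ spans $\R^d$ for every $r>0$. Moreover, let $B$ be a ball and $v\in L^2(B)$. If for each $z\in Z$ we have $\Delta_zv=0$ a.e. in $B\cap(B-z)$, then $v$ is constant.
\end{lemma}

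\begin{proof}
If $Z\cap B_r$ were orthogonal to some $\xi\ne0$, then $\psi_{r/2}$ would vanish on $\R\xi$. This contradicts Lemma~\ref{lem:local}(iii).

Let $W$ be the subspace of all $e\in\R^d$ with $\partial_ev=0$ in $\mathcal D'(B)$, and suppose $W\ne\R^d$. There are $z_n\in Z\setminus W$ with $z_n\to0$. Let $p_n\neq0$ be the projection of $z_n$ onto $W^\perp$. We may assume $p_n/|p_n|\to e\in W^\perp$. For $\varphi\in C_c^\infty(B)$, the function $\Phi(y)=\int v(x+y)\varphi(x)\dd x$ is smooth near $0$ and constant in the directions of $W$. Hence $\Phi(p_n)=\Phi(z_n)=\Phi(0)$ for large $n$, and so $\partial_e\Phi(0)=0$. Since $\varphi$ is arbitrary, $e\in W$, a contradiction.
\end{proof}

\section{The Poincar\'e inequality}\label{sec:poincare}

We first prove the Poincar\'e inequality on compact subsets of the open set $\Omega+Z$. These sets may contain a part of $\partial\Omega$, or all of it. The rest of $\Omega$ is then handled by capacities.

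\subsection{The local inequality}

\begin{proposition}\label{prop:local}
Assume \eqref{Cr}, let $\Omega$ be $Z$-connected, and let $B\Subset\Omega$ be a ball. For every compact set $K\subset\Omega+Z$ there is $C_K$ such that
\[
\int_{\Omega\cap K}|u-(u)_B|^2\le C_K|u|_\Omega^2\qquad\text{for all }u\in V.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: propagation from $B$.} Let $G$ be the set of points of $\R^d$ that have a neighbourhood $U$ such that, for some $C$,
\begin{equation}\label{eq:prop}
\int_{\Omega\cap U}u^2\le C\Big(\int_Bu^2+|u|_\Omega^2\Big)\qquad\text{for all }u\in V.
\end{equation}
The set $G$ is open and contains $B$. We claim that
\begin{equation}\label{eq:inv}
(G\cap\Omega)+Z\subset G .
\end{equation}
Let $x_0\in G\cap\Omega$ and $z_0\in Z$, and choose $r$ such that \eqref{eq:prop} holds with $U=B_{2r}(x_0)\subset\Omega$. Then $m=(\mu*\mu)(B_r(-z_0))>0$. Integrate $u(x)^2\le2u(x+z)^2+2(\Delta_zu(x))^2$ over $x\in\Omega\cap B_r(x_0+z_0)$, and over $z\in B_r(-z_0)$ with respect to $\mu*\mu$. This gives
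\[
\int_{\Omega\cap B_r(x_0+z_0)}u^2\le2\int_{B_{2r}(x_0)}u^2+\frac2m\cR_{\mu*\mu}(u),
\]
and \eqref{eq:inv} follows from \eqref{eq:two}.

The set $F=\Omega\setminus G$ is relatively closed in $\Omega$. By \eqref{eq:inv} and $Z=-Z$, it satisfies $(F+Z)\cap\Omega\subset F$. We show that $F$ is open. Let $x_0\in F$ and $B_{4r}(x_0)\subset\Omega$, and suppose $x,x+z\in B_r(x_0)$ with $z\in Z$. A point $y\in F$ nearest to $x$ lies in $B_{2r}(x_0)$. Hence $y+z\in F$ and $\dist(x+z,F)\le\dist(x,F)$. By symmetry, equality holds. Lemma~\ref{lem:liouville} shows that $\dist(\cdot,F)$ is constant in $B_r(x_0)$, so $B_r(x_0)\subset F$.

Since $\Omega$ is $Z$-connected, \eqref{eq:inv} forces $F=\emptyset$, and then $\Omega+Z\subset G$. By a finite covering, \eqref{eq:prop} holds with any compact $K\subset\Omega+Z$ in place of $U$.

\smallskip
\emph{Step 2: the inequality on $B$.} By Step 1 it suffices to prove $\int_B|u-(u)_B|^2\le C|u|_\Omega^2$. Suppose this fails. Then there are $u_n\in V$ with
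\[
(u_n)_B=0,\qquad\int_Bu_n^2=1,\qquad|u_n|_\Omega\to0 .
\]
Fix a ball $B'$ with $B\Subset B'\Subset\Omega$. By Step 1, $M=\sup_n\int_{B'}u_n^2$ is finite, and we may assume $u_n\rightharpoonup u$ in $L^2(B')$. The functional
\[
v\mapsto\int\int_{B'\cap(B'-z)}(\Delta_zv)^2\dd x\,(\mu*\mu)(\rd z)
\]
is convex and continuous on $L^2(B')$, so by \eqref{eq:two} it vanishes at $u$. The inner integral is continuous in $z$, hence zero for every $z\in Z$. By Lemma~\ref{lem:liouville}, $u$ is constant, and $(u)_B=0$ gives $u=0$.

Choose $\eta\in C_c^\infty(B')$ with $0\le\eta\le1$ and $\eta=1$ on $B$, and put $v_n=\eta u_n$. The unitary Fourier transforms $\hat v_n$ are uniformly bounded and tend to $0$ pointwise, while $\|\hat v_n\|_{L^2}\ge1$. By Plancherel's theorem and Lemma~\ref{lem:local}(iii), for every $r>0$
\[
\liminf_{n\to\infty}\iint(\Delta_zv_n)^2\dd x\,\nu_r(\rd z)=\liminf_{n\to\infty}2\int\psi_r|\hat v_n|^2\dd\xi\ge\frac\kappa2 .
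\]
Now let $|z|\le r<\dist(\supp\eta,\partial B')$. Then $\Delta_zv_n(x)=0$ unless $x,x+z\in B'$, and
\[
|\Delta_zv_n(x)|\le|\Delta_zu_n(x)|+\|\nabla\eta\|_\infty|z|\,|u_n(x)|.
\]
With Lemma~\ref{lem:local}(i) we get
\[
\iint(\Delta_zv_n)^2\dd x\,\nu_r(\rd z)\le8|u_n|_\Omega^2+2M\|\nabla\eta\|_\infty^2\int|z|^2\,\nu_r(\rd z).
\]
Letting first $n\to\infty$ and then $r\to0$ yields $\kappa=0$, a contradiction.
\end{proof}

\subsection{The global inequality}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By Lemma~\ref{lem:equiv} we have to characterize \eqref{P}.

Assume \eqref{P}. Applying it to $\cos\xi\cdot x$ and $\sin\xi\cdot x$ and adding, we find
\[
1-|(e_\xi)_\Omega|^2\le2C_P\psi(\xi).
\]
The Riemann--Lebesgue lemma gives (a). Suppose $\Omega=\Omega_1\cup\Omega_2$ with nonempty open sets such that $(\Omega_1+Z)\cap\Omega_2=\emptyset$. Then the open sets $\Omega_1+S$ and $\Omega_2+S$ are disjoint. So $u=\one_{\Omega_1+S}$ has $|u|_\Omega=0$ and is not constant in $\Omega$, contradicting \eqref{P}. This proves (b). Condition (c), with $K=\emptyset$, follows from \eqref{eq:fried}.

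Conversely, assume (a)--(c). Fix a ball $B\Subset\Omega$ and let $u\in V$ with $(u)_B=0$. It suffices to show $\int_\Omega u^2\le C|u|_\Omega^2$. Take $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $O$, and let $K_0=\supp\eta$. We have
\[
|\Delta_h(\eta u)(x)|\le|\Delta_hu(x)|+\big(|u(x)|\wedge|u(x+h)|\big)|\Delta_h\eta(x)|,
\]
and the last term vanishes unless $x$ or $x+h$ lies in $K_0$. By the symmetry of $\nu$ and Proposition~\ref{prop:local},
\[
|\eta u|_\Omega^2\le2|u|_\Omega^2+4\|\Gamma\eta\|_\infty\int_{K_0}u^2\le C|u|_\Omega^2 .
\]
Thus $v=(1-\eta)|u|$ vanishes on $O$ and satisfies $|v|_\Omega\le C|u|_\Omega$. For $j\in\mathbb Z$ put
\[
v_j=2^j\wedge(v-2^j)_+,\qquad A_j=\{x\in\Omega\setminus K:\ 2^{j+1}\le v(x)<2^{j+2}\}.
\]
Then $\sum_j|\Delta_hv_j|=|\Delta_hv|$, and $2^{-j}v_j$ is admissible for $\capa(A_j,O)$. By (c),
\[
\int_{\Omega\setminus K}v^2\le16\sum_j4^j|A_j|\le C\sum_j|v_j|_\Omega^2\le C|v|_\Omega^2 .
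\]
This controls $u$ on $\Omega\setminus(K\cup K_0)$, and Proposition~\ref{prop:local} controls it on $\Omega\cap(K\cup K_0)$. For the last assertion of the theorem take $K=\overline\Omega$.
\end{proof}

\section{Existence of weak solutions in arbitrary open sets}\label{sec:existence}

We now derive the criteria that involve only $\nu$, and illustrate them by examples.

\subsection{Proof of the criteria}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{Cr} is necessary in all three parts by Theorem~\ref{thm:pair}. We assume it from now on.

(i) By Lemma~\ref{lem:liouville}, $Z$ contains a basis $z_1,\dots,z_d$ of $\R^d$. There is $c>0$ with $\max_i|x\cdot z_i|\ge c|x|$ for all $x$. If $R$ is large and $|x|=R$, then one of the vectors $z=\pm z_i$ satisfies $|x-z|^2\le R^2-2cR+|z|^2<R^2$. So $\partial B_R\subset B_R+Z$, and Theorem~\ref{thm:pair} applies.

(ii) If $Z\cap B_{2r}(z)=\emptyset$, then $B_r\cup B_r(z)$ is not $Z$-connected. If $Z$ is dense, then $U+Z=\R^d$ for every nonempty open set $U$, so Theorem~\ref{thm:pair} applies to every bounded open set.

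For the constant, assume after a translation that $B:=B_{2r}\subset\Omega\subset B_R$. Covering $\overline{B_R}$ by finitely many balls of radius $r$, we see that $m=\inf_{|x|\le R}(\mu*\mu)(B-x)>0$. Let $(u)_B=0$. Integrating $u(x)^2\le2u(x+z)^2+2(\Delta_zu(x))^2$ over $x\in\Omega$ and $z\in B-x$ gives
\[
m\int_\Omega u^2\le2\|\mu\|^2\int_Bu^2+8\|\mu\|\,|u|_\Omega^2 .
\]
By \eqref{P} for the ball $B$, the right-hand side is at most $C(\nu,r)|u|_\Omega^2$.

(iii) Assume the condition on $Z$, and let $\Omega$ be a bounded domain. For $x\in\partial\Omega$, the set $Z$ meets $x-\Omega$, that is, $x\in\Omega+Z$. So Theorem~\ref{thm:pair} applies.

Conversely, let $U$ be a bounded domain with $0\in\overline U$ and $U\cap Z=\emptyset$. By Lemma~\ref{lem:liouville} this is impossible for $d=1$, so $d\ge2$. We construct domains $\Omega_1\subset\Omega_2\subset\dots$, each relatively compact in $U$, starting from a ball $\Omega_1$. Given $\Omega_n$, put
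\[
\delta_n=\dist(\Omega_n,Z)>0,\qquad u_n(y)=1\wedge\big(2-2\dist(y,S)/\delta_n\big)_+,\qquad M_n=\|\Gamma u_n\|_\infty<\infty .
\]
Then $u_n=0$ on $\Omega_n+S$ and $u_n=1$ on $B_{\delta_n/2}+S$. Hence $\Gamma u_n=0$ on $\Omega_n\cup B_{\delta_n/2}$. Choose a ball $A_n\Subset U\cap B_{\delta_n/2}$ so small that $M_j|A_n|\le2^{-n}|A_j|$ for all $j<n$. Join $A_n$ to $\Omega_n$ by a polygonal path in $U$. Let $T_n\Subset U$ be a connected open neighbourhood of the path so thin that $M_j|T_n|\le2^{-n}|A_j|$ for all $j\le n$. Set $\Omega_{n+1}=\Omega_n\cup T_n\cup A_n$.

The union $\Omega=\bigcup_n\Omega_n$ is a bounded domain. Every $u_j$ vanishes on $\Omega_1$, and
\[
|u_j|_\Omega^2\le M_j\Big(\sum_{n\ge j}|T_n|+\sum_{n>j}|A_n|\Big)\le3\cdot2^{-j}|A_j|\le3\cdot2^{-j}\int_\Omega u_j^2 .
\]
So \eqref{eq:fried} fails, and \eqref{N} is not well posed in $\Omega$.
\end{proof}

\subsection{Examples}

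\begin{example}
(i) If $\nu$ has a nonzero absolutely continuous part, then \eqref{Cr} holds by the Riemann--Lebesgue lemma, and $Z$ is a neighbourhood of $0$ by the Steinhaus theorem. Both properties also hold for the surface measure of a sphere centred at $0$ when $d\ge2$. In these cases \eqref{N} is well posed in every bounded domain.

(ii) Let $d=1$, let $\omega$ be a finite symmetric measure on $\mathbb Q\setminus\{0\}$ that charges every point, and let $\nu=\omega+\sum_{n\ge1}(\delta_{t_n}+\delta_{-t_n})$. This measure has full support and infinite mass. If $t_n=2^{-n}$, then for large $|\xi|$ some $t_n|\xi|$ lies in $[1,2]$. So \eqref{Cr} holds, and \eqref{N} is well posed in every bounded open set. If $t_n=1/n!$, then $\psi(2\pi\,n!)\to0$, and \eqref{N} is well posed in none.
\end{example}

\begin{remark}\label{rem:noncompact}
In Theorem~\ref{thm:main}(ii) the embedding $V\to L^2(\Omega)$ need not be compact, even if $\psi(\xi)\asymp|\xi|^\alpha$. Let $d=2$ and let $\nu$ be $|t|^{-1-\alpha}\dd t$ on each coordinate axis, so that $Z=\R^2$. Put $I_n=(2^{-n},2^{-n}+16^{-n})$, $\Omega=\bigcup_{n\ge1}I_n\times I_n$ and $J_n=\R\setminus\bigcup_{m\ne n}I_m$. Let $u_n$ be the indicator of $(I_n\times J_n)\cup(J_n\times I_n)$. On $\Omega\setminus I_n^2$ we have $u_n=\Gamma u_n=0$. On $I_n^2$ we have $u_n=1$ and $\Gamma u_n\le C\sum_m16^{-m}2^{(1+\alpha)m}<\infty$. So the functions $16^nu_n$ are bounded in $V$ and orthonormal in $L^2(\Omega)$.
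\end{remark}

\section{Growth of the symbol and regularity of the boundary}\label{sec:boundary}

In this section $d\ge2$ and $0<\gamma\le2$. We verify condition (c) of Theorem~\ref{thm:pair} under the following assumption: there are $c,r_1>0$ such that
\begin{equation}\label{M}\tag{$M_\gamma$}
\int_{B_r\setminus E}(h\cdot e)^2\,\nu(\rd h)\ge c\,r^{2\gamma}\qquad\text{for }0<r<r_1\text{ and }|e|=1 .
\end{equation}
If $\gamma\le1$, we require this only for $E=\emptyset$. If $\gamma>1$, we require it for all Borel sets $E$ with $\nu(E)\le r^{-2}$.

\subsection{An estimate near the boundary}

The first lemma realizes a given translation, up to a small error, by a chain of jumps of small energy.

\begin{lemma}\label{lem:path}
Let $P\subset\R^d$ be a bounded convex Borel set with $P=-P$, and assume that $\int_P(h\cdot e)^2\,\nu(\rd h)\ge M>0$ for all unit vectors $e$. Let $b\in\R^d$, and let $F,F^*$ be Borel sets with $F+[0,1]b+(d+1)P\subset F^*$. If $u$ is a Borel function and
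\[
\int_P\int_{F^*}(\Delta_hu)^2\dd x\,\nu(\rd h)<I<\infty,
\]
then there is $\tilde b\in b+(d+1)P$ with $\int_F(\Delta_{\tilde b}u)^2\le|b|^2I/M$.
\end{lemma}

\begin{proof}
Put $q(h)=(\int_{F^*}(\Delta_hu)^2+\eps|h|^2)^{1/2}$, with $\eps>0$ so small that $I'=\int_Pq^2\dd\nu<I$. Let $X$ be the convex hull of the points $\pm h/q(h)$, where $h\in P\setminus\{0\}$ and $q(h)<\infty$. For every unit vector $e$,
\[
M\le\int_P(h\cdot e)^2\,\nu(\rd h)\le I'\Big(\sup_{y\in X}y\cdot e\Big)^2 .
\]
Hence $X$ contains the open ball of radius $(M/I')^{1/2}>(M/I)^{1/2}$. By Carath\'eodory's theorem there are $h_i\in P$, signs $\epsilon_i$ and numbers $a_i\ge0$ with
\[
b=\sum_{i=0}^da_i\epsilon_ih_i,\qquad\sum_{i=0}^da_iq(h_i)\le|b|(I/M)^{1/2}.
\]
As $\tau$ runs from $0$ to $1$, the points $\sum_i\lfloor\tau a_i\rfloor\epsilon_ih_i$ form a finite path from $0$ to a point $\tilde b\in b+(d+1)P$. Steps that occur at the same $\tau$ are made one after the other. All vertices lie in $[0,1]b+(d+1)P$. So a step from $y$ to $y\pm h_i$ changes $u(\cdot+y)$ by at most $q(h_i)$ in $L^2(F)$. There are $\lfloor a_i\rfloor$ such steps for each $i$, and the triangle inequality finishes the proof.
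\end{proof}

\begin{proposition}\label{prop:hardy}
Assume \eqref{M}. Let $\phi\in\cC^\gamma(\R^{d-1})$ have compact support, and put $\rho(x)=x_d-\phi(x')$ and $D=\{\rho>0\}$. There is a constant $C$ with the following property. If $k_0\ge1$ is an integer with $r_0:=2^{-k_0/\gamma}<r_1$, and $u$ is a Borel function on $\R^d$ that lies in $L^2(D)$ and vanishes a.e. on $\{\rho>2^{-k_0}\}$, then
\[
\int_Du^2\le C\,I(D),\qquad\text{where }\ I(A)=\int_A\int_{B_{r_0}}(\Delta_hu(x))^2\,\nu(\rd h)\dd x .
\]
\end{proposition}

\begin{proof}
We may assume $I(D)<\infty$. For $p\in\R^{d-1}$ put $\bn(p)=e_d$ if $\gamma\le1$, and $\bn(p)=(-\nabla\phi(p),1)$ if $\gamma>1$. There is $C_0\ge1$ such that, whenever $|x'-p|\le R$ and $|y|\le R$,
\begin{equation}\label{eq:taylor}
|\rho(x+y)-\rho(x)-\bn(p)\cdot y|\le
\begin{cases}C_0|y|^\gamma&\text{if }\gamma\le1,\\ C_0R^{\gamma-1}|y|&\text{if }\gamma>1.\end{cases}
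\end{equation}
Let $\theta=1/(8d+8)$, let $m_0\ge1/\theta$ be an integer to be chosen depending only on $d$, and put $\eps=\theta/(8C_0m_0)$. Constants $C_d$ depend only on $d$. Constants $C$ are independent of $u$ and $k_0$.

For $k\ge k_0$ put
\[
t=2^{-k},\qquad r=(\eps t)^{1/\gamma}\le r_0,
\]
and tile $\R^{d-1}$ by a grid of cubes of diameter $r$. A cube $Q$ with centre $p$ defines a \emph{cell} of generation $k$ and a set of steep jumps,
\[
F=\{x:\ x'\in Q,\ t/2<\rho(x)\le t\},\qquad E=\{h\in B_r:\ |\bn(p)\cdot h|>\theta t\}.
\]
The cells cover $\{0<\rho\le2^{-k_0}\}$. We call $F$ \emph{flat} if $\nu(E)\le r^{-2}$, and \emph{steep} otherwise. If $\gamma\le1$, then $r\le\theta t$, so $E=\emptyset$ and all cells are flat.

\smallskip
\emph{Step 1: flat cells.} By \eqref{M}, Lemma~\ref{lem:path} applies to $P=B_r\setminus E$ with $M=c\eps^2t^2$. For $x'\in Q$ and $y\in(d+1)P$, \eqref{eq:taylor} gives
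\[
|\rho(x+y)-\rho(x)|\le t/8+C_0(d+1)^2\eps t\le t/4 .
\]
Also $\rho(x+\tau e_d)=\rho(x)+\tau$. So for $b_i=ite_d$, $1\le i\le m_0$, we may take
\[
F^*=\{x:\ |x'-p|\le(d+2)r,\ t/4<\rho(x)\le(m_0+2)t\}.
\]
The resulting sets $F+\tilde b_i$ lie in $F^*\cap\{(i+\frac14)t<\rho\le(i+\frac54)t\}$ and are therefore disjoint. Averaging $\int_Fu^2\le2\int_{F+\tilde b_i}u^2+2\int_F(\Delta_{\tilde b_i}u)^2$ over $i$, and letting the number $I$ in the lemma decrease to $I(F^*)$, we obtain
\[
\int_Fu^2\le\frac2{m_0}\int_{F^*}u^2+\frac{2m_0^2}{c\eps^2}I(F^*).
\]
No point lies in more than $C_d\log m_0$ of the sets $F^*$, counted over all generations. Hence
\begin{equation}\label{eq:flat}
\sum_{F\text{ flat}}\int_Fu^2\le\frac{C_d\log m_0}{m_0}\int_Du^2+C\,I(D).
\end{equation}

\smallskip
\emph{Step 2: steep cells.} Here $\gamma>1$. By symmetry, half of the mass of $E$ lies in the sets
\[
H_j=\{h\in B_r:\ s<\bn(p)\cdot h\le2s\},\qquad s=2^j\theta t,\quad j\ge0 .
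\]
Since $\bn$ is bounded, $H_j$ is empty unless $2^j\le Cr/t$, which leaves at most $Ck$ values of $j$. We can thus assign to each steep cell a \emph{type} $j$ with
\begin{equation}\label{eq:type}
2^j\le Cr/t,\qquad\nu(H_j)\ge(Ckr^2)^{-1}.
\end{equation}

Fix $k$ and $j$, and put $m=2^jm_0$. Among the centres of the steep cells of generation $k$ and type $j$, choose a maximal family with mutual distances at least $mr$. For $p$ in this family let
\[
G=\{|x'-p|\le2mr,\ t/2<\rho\le t\},\qquad G^*=\{|x'-p|\le4mr,\ \rho>0\}.
\]
The sets $G$ cover all steep cells of generation $k$ and type $j$, and no point lies in more than $C_d$ of the sets $G^*$.

Let $h$ belong to the set $H_j$ associated with $p$, and let $x\in G^*$. The error in \eqref{eq:taylor} is at most $C_0(4mr)^{\gamma-1}r\le4C_0m\eps t=s/2$. Therefore
\[
s/2\le\rho(x+h)-\rho(x)\le3s .
\]
This has three consequences. First, the sets $G+ih$ with $0\le i\le2m$ lie in $G^*$. Second, $G+ih$ and $G+i'h$ can meet only if $|i-i'|s<t$, so no point lies in more than $1/\theta$ of them. Third, since $t\le ms$, those with $m<i\le2m$ lie in the layer
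\[
Y_{k,j}=\{ms/2<\rho\le7ms\},\qquad ms=4^jm_0\theta\,2^{-k}.
\]
For $m<i\le2m$ the Cauchy--Schwarz inequality gives
\[
\int_Gu^2\le2\int_{G+ih}u^2+2i\sum_{l=0}^{i-1}\int_{G+lh}(\Delta_hu)^2\le2\int_{G+ih}u^2+\frac{4m}\theta\int_{G^*}(\Delta_hu)^2 .
\]
We average over these $i$ and over $h\in H_j$, and then sum over the family. By \eqref{eq:type}, the steep cells of generation $k$ and type $j$ contribute at most
\[
\frac{C_d}{2^jm_0}\int_{Y_{k,j}}u^2+C\,2^jkr^2\,I(D).
\]
For fixed $j$, no point lies in more than four of the layers $Y_{k,j}$. Moreover $r\le t^{1/2}$, so by \eqref{eq:type}
\[
\sum_k\sum_j2^jkr^2\le C\sum_kkr^3/t\le C\sum_kk2^{-k/2}<\infty .
\]
Hence
\begin{equation}\label{eq:steep}
\sum_{F\text{ steep}}\int_Fu^2\le\frac{C_d}{m_0}\int_Du^2+C\,I(D).
\end{equation}

We add \eqref{eq:flat} and \eqref{eq:steep} and choose $m_0$ so large that the terms with $\int_Du^2$ can be absorbed.
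\end{proof}

\begin{theorem}\label{thm:moment}
If \eqref{Cr} and \eqref{M} hold, then \eqref{N} is well posed in every bounded domain of class $\cC^\gamma$.
\end{theorem}

\begin{proof}
Cover $\partial\Omega$ by finitely many balls $U_i$ such that $\Omega\cap U_i=D_i\cap U_i$, where, after a rotation, $D_i=\{\rho_i>0\}$ is as in Proposition~\ref{prop:hardy}. Condition \eqref{M} is invariant under rotations. Take $\eta_i\in C_c^\infty(U_i)$ with $0\le\eta_i\le1$ and $\sum_i\eta_i=1$ near $\partial\Omega$. Let $k_0$ be so large that $r_0$ is smaller than $r_1$ and than all the distances $\dist(\supp\eta_i,U_i^c)$.

Put $O=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$. If $\delta=\delta(k_0)$ is small, then $O\ne\emptyset$, $\sum_i\eta_i=1$ on $\Omega\setminus O$, and $\rho_i\le2^{-k_0}$ on $\supp\eta_i\cap(\Omega\setminus O)$. Let $u\in V$ vanish on $O$. Proposition~\ref{prop:hardy} applies to $\eta_iu$. For $|h|<r_0$, the difference $\Delta_h(\eta_iu)$ vanishes outside $U_i$ and is bounded by $|\Delta_hu|+C|h||u|$. Summing over $i$ we get
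\[
\int_\Omega u^2\le C|u|_\Omega^2+C\Big(\int_{B_{r_0}}|h|^2\,\nu(\rd h)\Big)\int_\Omega u^2,
\]
with $C$ independent of $k_0$. For large $k_0$ the last term can be absorbed. This gives condition (c) of Theorem~\ref{thm:pair} with $K=\emptyset$, and conditions (a) and (b) hold by assumption.
\end{proof}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(i)]
Condition \eqref{Cr} is clear. For $r\le1$, $|e|=1$, $\tau>0$ and $\nu(E)\le r^{-2}$, condition \eqref{L} gives
\[
\psi(\tau e)\le\frac{\tau^2}2\int_{B_r\setminus E}(h\cdot e)^2\,\nu(\rd h)+C_1r^{-2},\qquad C_1=2\|\mu\|.
\]
Take $\tau=C_2r^{-1-\gamma}$, with $C_2$ so large that $\psi(\tau e)\ge2C_1r^{-2}$. Then the integral is at least $2C_1C_2^{-2}r^{2\gamma}$. This is \eqref{M}, and Theorem~\ref{thm:moment} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(ii)]
The boundary of $\Omega=\Omega_\gamma$ is smooth except possibly at $0$ and $e_d$, and near these points it is the graph of $\frac12(1\mp\sqrt{1-4|x'|^\gamma})$. So $\Omega$ is of class $\cC^\gamma$. Put $\alpha=\beta(1+\gamma)<2$, $t_j=4^{-j}$ and
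\[
\nu=\sum_{i=1}^{d-1}\sum_{j\ge4}t_j^{-\alpha}\big(\delta_{h_{ij}}+\delta_{-h_{ij}}\big),\qquad h_{ij}=t_je_i+t_j^{1+\gamma}e_d .
\]
This measure satisfies \eqref{L}.

\smallskip
\emph{Step 1: the symbol.} Let $|\xi|$ be large and choose $i<d$ with $|\xi_i|+|\xi_d|\ge|\xi|/d$. Let $j$ be the first index for which $p=t_j\xi_i$ and $q=t_j^{1+\gamma}\xi_d$ satisfy $|p|+|q|\le1$. Then $|p|+|q|>1/64$. The numbers
\[
\xi\cdot h_{ij}=p+q,\qquad\xi\cdot h_{i,j+1}=4^{-1}p+4^{-1-\gamma}q
\]
lie in $[-1,1]$ and are independent linear forms in $(p,q)$. So one of them has modulus at least $c(\gamma)>0$, and $\psi(\xi)\ge ct_j^{-\alpha}$. Since $t_j^{1+\gamma}|\xi|\le d$, we obtain $\psi(\xi)\ge c|\xi|^\beta$.

\smallskip
\emph{Step 2: the set $Z$.} For distinct $s,\tilde s\in S$ let $m=\max(|s'|,|\tilde s'|)\le4^{-4}$. Then $|s'-\tilde s'|\ge\frac34m$ and $|s_d-\tilde s_d|\le2m^{1+\gamma}$. Hence
\begin{equation}\label{eq:Zflat}
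|z_d|\le|z'|^\gamma/72\qquad\text{for all }z\in Z.
\end{equation}

\smallskip
\emph{Step 3: test functions.} Fix $n\ge4$ and define $\delta$ by $2\delta=(t_n/4)^\gamma$. Let $S_n$ consist of $0$ and the points $\pm h_{ij}$ with $j\le n$. Put
\[
\varphi(y)=\one_{\{|y'|<t_n/2\}}\big(1-|y_d|/\delta\big)_+,\qquad u=\sum_{s\in S_n}\varphi(\cdot-s),\qquad A=\{x\in\Omega:x_d<2\delta\}.
\]
The cylinders $\{|y'-s'|<t_n/2\}$, $s\in S_n$, are pairwise disjoint.

Let $x\in\Omega\setminus A$. We claim that $u=0$ on $x+S$. Otherwise $\varphi(x-z)\ne0$ for some $z\in Z$. Then $z_d>x_d-\delta\ge x_d/2$ and $|z'|<|x'|+t_n/2\le3x_d^{1/\gamma}$. But \eqref{eq:Zflat} then gives $z_d\le x_d/8$, a contradiction. Thus $u=\Gamma u=0$ on $\Omega\setminus A$.

Let $x\in A$, so that $|x'|<t_n/4$. For $h\in S_n$ we have $u(x+h)=\varphi(x)=u(x)$. For $h=\pm h_{ij}$ with $j>n$ we have $|x'+h'|<t_n/2$, and so $|\Delta_hu(x)|\le t_j^{1+\gamma}/\delta$. Therefore
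\[
\Gamma u(x)\le2d\,\delta^{-2}\sum_{j>n}t_j^{2+2\gamma-\alpha}\le Ct_n^{2-\alpha}.
\]
Finally, $u\ge1/2$ on $\{x\in\Omega:x_d<\delta/2\}$, and this set has measure at least $c|A|$. So $|u|_\Omega^2\le Ct_n^{2-\alpha}\int_\Omega u^2$, while $u$ vanishes on $\{x\in\Omega:x_d>1/2\}$ for large $n$. Hence \eqref{eq:fried} fails.
\end{proof}

\begin{remark}
For $\gamma=2$ this gives an operator for which \eqref{N} is not well posed in a ball of radius $1/2$, although by Theorem~\ref{thm:main}(i) it is well posed in all large balls.
\end{remark}

\subsection{Stable operators}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The symbol is continuous, homogeneous of degree $\alpha$ and positive off the origin, so \eqref{Cr} holds. The set $S$ contains $d$ independent lines through $0$. For $d\le2$ this gives $Z=\R^d$, and Theorem~\ref{thm:main}(ii) applies. In any dimension $\int_{B_r}(h\cdot e)^2\,\nu(\rd h)\ge cr^{2-\alpha}$ for $|e|=1$. So \eqref{M} holds for $1-\alpha/2\le\gamma\le1$, and Theorem~\ref{thm:moment} applies.

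Now let $d\ge3$, $\gamma<1-\alpha/2$, and let $\nu$ be a multiple of $|t|^{-1-\alpha}\dd t$ on each coordinate axis. Put $m(x)=\frac1d\sum_ix_i$ and $x^\perp=x-m(x)(1,\dots,1)$. The cusp
\[
\Omega=\{x:\ 0<m(x)<1,\ 2|x^\perp|<m(x)^{1/\gamma}\}
\]
is a bounded $C^{0,\gamma}$ domain. Let $\chi(y)$ be the second smallest coordinate of $y$, counted with multiplicity. For $x\in\Omega$, all coordinates of $x$ lie within $\frac12m(x)^{1/\gamma}$ of $m(x)$. Since $d\ge3$, so does $\chi(x+te_i)$, for all $t\in\R$ and all $i$. Hence
\[
\tfrac12m(x)\le\chi(x+te_i)\le\tfrac32m(x),\qquad|\chi(x+te_i)-\chi(x)|\le|t|\wedge m(x)^{1/\gamma}.
\]
Let $u=(1-\chi/r)_+$ with $r>0$ small. On $\Omega\cap\{m\ge2r\}$ we have $u=\Gamma u=0$. On $\Omega\cap\{m<2r\}$ we have $\Gamma u\le Cr^{(2-\alpha)/\gamma-2}$. On $\Omega\cap\{m<r/3\}$ we have $u\ge1/2$. The last two sets have comparable measure, so
\[
|u|_\Omega^2\le Cr^{(2-\alpha)/\gamma-2}\int_\Omega u^2 .
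\]
The exponent is positive, and \eqref{eq:fried} fails as $r\to0$.
\end{proof}

\end{document}
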